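# Termination of Holonomic Loops over the Reals

Claude

*Autonomous unpublished manuscript*

## Abstract

We study while loops over real variables whose update is affine, with coefficients that are polynomials in the loop counter, and whose guard is a convex semi-algebraic set. The task is to determine whether the loop halts from every initial state. For one given state this question contains the Positivity Problem for holonomic sequences, which is open. We prove that the question for all initial states is decidable, in every dimension and with no spectral hypothesis. The proof averages away the oscillating part of an infinite run, leaving another infinite run that can be found symbolically. As a consequence, almost-sure termination, finiteness of the expected running time, and decisiveness are decidable for all probabilistic one-counter machines with polynomial weights. Earlier procedures and criteria needed homogeneity or non-degeneracy assumptions.

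## 1 Introduction

A loop that computes $n!$ multiplies a variable by the loop counter, and so already lies outside the theory of linear loops. This paper concerns *holonomic loops*, that is, programs

$$\textit{while } x\in G_n \ \textit{ do } \ (n,x):=(n+1,\;A(n)x+a(n)). \tag{1}$$

Here $n\in\mathbb N$, $x\in\mathbb R^d$, and the entries of $A$ and $a$ lie in $\mathbb Q[n]$. The *guard* is a semi-algebraic set $G\subseteq\mathbb R\times\mathbb R^d$, defined over $\mathbb Q$, whose fibres $G_n=\{x:(n,x)\in G\}$ are convex. The basic example is a conjunction of strict and weak linear inequalities with coefficients in $\mathbb Q[n]$. The loop *terminates* if no initial pair $(n,x)$ gives an infinite run.

For constant coefficients and polyhedral guards, termination was proved decidable over the reals by Tiwari [26], over the rationals by Braverman [6], and over the integers by Hosseini, Ouaknine, and Worrell [14]. Karimov, Ouaknine, and Worrell [17] recently extended the real case to nondeterministic updates, still with linear constraints and constant coefficients. For a constant update and a non-linear guard, procedures exist when the guard is compact [21] or the eigenvalues are real [11].

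Work on coefficients that depend on $n$ has concentrated on a single initial value. There termination contains the Positivity Problem, which is open even for constant coefficients [23]. Hagihara and Kawamura [12], extending [22], classify the ultimate signs of solutions of second-order recurrences. In higher order, Ibrahim and Salvy [15] treat generic initial values under a dominant-eigenvalue hypothesis. We know of no earlier procedure for termination of (1) in arbitrary dimension, even with one linear guard.

We give such a procedure. As in [14], one need not decide whether a difficult initial value is non-terminating, provided that an average over its orbit supplies an easy one. In [14] the average is a convex combination of finitely many iterates. That is unavailable here, because the iterates belong to different values of the counter. Moreover, solutions can oscillate as slowly as $\cos(\log n)$. We instead split a run into a non-oscillating *mean*, which solves the same recurrence, and a remainder. An average with logarithmic weights shows that the mean eventually satisfies every convex guard that the run satisfies.

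The result also settles a problem about probabilistic programs. Decisiveness [1] is the standard condition under which reachability probabilities in an infinite Markov chain can be approximated. For one-counter machines with constant probabilities, termination is well understood [9]. For weights that are polynomial in the counter, Finkel, Haddad, and Ye [10] decide decisiveness under a homogeneity hypothesis: the control state must evolve as a Markov chain whose probabilities do not depend on the counter. The recurrence criteria of Lo and Wade [20], in the tradition of Lamperti [19], assume among other things that the transition matrix of the control state has an irreducible limit. Section 6 gives decision procedures without such hypotheses.

Our main external tool is the formal classification of linear difference systems. The existence of sequences asymptotic to formal solutions goes back to Birkhoff and Trjitzinsky [4]. We need a version that preserves polynomial identities, and we prove it by a contraction argument of the kind used in [3, 16]. The idea of embedding a field of formal series into a ring of germs is modelled on van der Hoeven's work on differential equations [13].

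We give no complexity bound, and we do not decide termination over the integers. The latter meets an arithmetic obstacle. For $k\ge2$, consider

$$\textit{while } n\ge2\wedge x>0\wedge y>(n-1)x\ \textit{ do }\ (n,x,y):=(n+1,\;n^kx-y,\;n^ky).$$

Each step subtracts $n^{-k}$ from $x/y$, so a run is infinite exactly when $n\ge 2$, $y>0$, and $x/y=\sum_{j\ge n}j^{-k}$. This loop therefore terminates over $\mathbb Z$ if and only if $\zeta(k)$ is irrational.

## 2 Background

### 2.1 Germs and Puiseux Series

A *germ* is a sequence defined for all large integers $n$, where sequences that eventually agree are identified. Relations between germs are required to hold for all large $n$. We write $\sigma$ for the shift, $(\sigma u)_n=u_{n+1}$. A germ is *flat* if it is $O(n^{-M})$ for every $M$.

Let $\mathbb K$ be the field of formal real Puiseux series $\sum_{j\ge j_0}c_jn^{-j/p}$, where $p$ depends on the series. Let $\mathbb K_0$ be the subfield of series that converge for large $n$, which we regard as germs. Substituting $n+1$ for $n$ defines an automorphism $\sigma$ of $\mathbb K$ that maps $\mathbb K_0$ onto itself.

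A germ *has expansion* $f\in\mathbb K$ if, for every $M$, it differs by $O(n^{-M})$ from the sum of the terms of $f$ with exponent at least $-M$. Expansions respect sums, products, the shift, and inverses of non-zero series. Every series is the expansion of some germ: truncate it at an order that grows slowly enough with $n$. That germ is unique up to a flat germ. The same holds for $\mathbb K[i]$ and complex germs.

### 2.2 Monomials and Phases

A *scale* $E$, a *monomial* $\mathfrak m$, and a *phase* $\omega$ are germs of the respective forms

$$E=(n/e)^{\kappa n}\rho^n\exp\Big(\sum_r a_rn^r\Big),\qquad \mathfrak m=E\,n^\beta(\log n)^k,\qquad \omega=\gamma^n\exp\Big(i\theta_0\log n+i\sum_r\theta_rn^r\Big).$$

Here $\kappa\in\mathbb Q$, $\rho>0$, $|\gamma|=1$, $k\in\mathbb N$, the other parameters are real, and the sums run over finitely many rationals $r\in(0,1)$.

Phases form a group under multiplication. Monomials are linearly ordered by growth, and two of them are compared by comparing their parameters lexicographically. For a scale $E$, the ratio $\sigma(E)/E$ lies between two powers of $n$. If $E\neq1$, then for every real $\beta$ the germ $En^\beta$ is eventually monotone and has the same limit as $E$, namely $0$ or $\infty$.

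**Lemma 1.** *Let $T=\sum_\omega c_\omega\omega$ be a linear combination of distinct phases, with coefficients not all zero. Then $T$ does not tend to $0$. If some non-negative real germ $u$ satisfies $u=T+o(1)$, then the coefficient $c_1$ of the phase $1$ is positive.*

*Proof.* We first show that $\sum_{n\le X}\omega_n/n$ is bounded in $X$ for every phase $\omega\ne1$. Write $\omega_n=\gamma^ne^{i\psi(n)}$ and $b(t)=e^{i\psi(t)}/t$. Then $b'(t)=O(t^{-1-\delta})$ for some $\delta>0$. If $\gamma\neq1$, summation by parts proves the claim. If $\gamma=1$, the sum differs by $O(1)$ from

$$\int^X e^{i\psi(t)}\psi'(t)\,\frac{dt}{t\psi'(t)} .$$

The function $t\psi'(t)$ is eventually monotone and bounded away from $0$, so integration by parts bounds this integral.

Let $\mathcal M(u)=\lim_{X\to\infty}\frac1{\log X}\sum_{n\le X}u_n/n$ when the limit exists. This mean vanishes on germs tending to $0$ and on all phases other than $1$. Hence $\mathcal M(|T|^2)=\sum|c_\omega|^2>0$, which proves the first assertion. For the second, let $C>0$ bound $u$. From $u^2\le Cu$ we get

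$$0<\mathcal M(|T|^2)=\mathcal M(u^2)\le C\,\mathcal M(u)=Cc_1. \qquad\square$$

### 2.3 Formal Solutions

An *exponential* is a product $\omega En^\beta$ of a phase, a scale, and a real power of $n$. The following theorem is classical; see [27] and [24, Chapter 6]. For the algorithmic statement see [2, 7], and [18] for the equivalent case of scalar recurrences.

**Theorem 2 (Formal Classification).** *Let $A\in\mathrm{GL}_d(\mathbb K)$. There exist exponentials $e_1,\dots,e_d$, a nilpotent complex matrix $N$ with $N_{jk}=0$ unless $e_j=e_k$, and $F\in\mathrm{GL}_d(\mathbb K[i])$ such that*

$$\sigma(F)B=AF,\qquad\text{where } D=\mathrm{diag}(e_1,\dots,e_d)\exp(N\log n)\ \text{ and }\ B=\sigma(D)D^{-1}.$$

*If $A$ has entries in $\mathbb Q(n)$, then the parameters of the $e_j$, the entries of $N$, and the coefficients of $F$ can be taken algebraic. They can be computed, with $F$ given to any prescribed order.*

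The entries of $B$ and $B^{-1}$ are convergent series, so they lie in $\mathbb K_0[i]$. Column $j$ of $D$ is $e_j$ times a vector of polynomials in $\log n$.

### 2.4 Convex and Semi-Algebraic Sets

We use Tarski's effective quantifier elimination for the reals. We also use semi-algebraic choice: in a semi-algebraic family of non-empty sets, a point of each set can be chosen as a semi-algebraic function of the parameters [8, Chapter 6].

Finally, we use proper separation [25, Theorem 11.3]. If $C\subseteq\mathbb R^d$ is non-empty and convex and $p\notin C$, then some linear form $\ell$ satisfies $\ell(y-p)\ge0$ for all $y\in C$, with strict inequality for at least one $y\in C$. The set $C$ need not be closed.

## 3 Asymptotic Analysis via Formal Solutions

We treat a slightly more general problem than loop termination. A *system* is an equation

$$U(n)x_n+V(n)x_{n+1}=0,$$

where $U,V$ are rectangular matrices over $\mathbb Q(n)$. It is *finite* if the real germs that solve it form a finite-dimensional space. The *feasibility problem* asks, given a finite system and a guard with convex fibres, whether some solution satisfies $x_n\in G_n$ for all large $n$.

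To put loop (1) in this form, add a coordinate that the update leaves constant, and let the guard require it to equal $1$. Since the initial value of the counter is arbitrary, the loop has an infinite run if and only if the resulting instance is feasible.

**Proposition 3.** *The feasibility problem reduces to the case of a system $x_{n+1}=A(n)x_n$ with $A\in\mathrm{GL}_d(\mathbb Q(n))$.*

*Proof.* Let $\Gamma=\{(u,v)\in\mathbb Q(n)^d\times\mathbb Q(n)^d:Uu+Vv=0\}$. For large $n$, a basis of $\Gamma$ specialises to a basis of the real solution space of $U(n)u+V(n)v=0$.

Suppose that the first projection of $\Gamma$ is a proper subspace, and let the columns of $H$ be a basis of it. Every solution then has the form $x_n=H(n)y_n$. Substitution gives an equivalent instance in lower dimension, whose guard again has convex fibres. If the second projection is proper, with basis $H$, substitute $x_n=H(n-1)y_n$ instead.

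After at most $d$ steps both projections are onto. If now $\dim\Gamma=d$, then $\Gamma$ is the graph of an invertible matrix. Otherwise $\Gamma$ contains the graph of some matrix $A$ and a non-zero pair $(0,v)$. Then $x_{n+1}=A(n)x_n+t_nv(n)$ defines a solution for every germ $t$, contradicting finiteness. $\square$

To pass from formal solutions to sequences, it is not enough to choose germs with the right expansions. An expression that vanishes formally could become a non-zero flat germ, which, multiplied by a large scale, could determine the sign of a guard polynomial. We therefore construct germs that satisfy all the polynomial identities of the formal series.

We begin with a linear estimate. For a sequence of vectors $(b_n)_{n\ge n_0}$, put $\|b\|_M=\sup_{n\ge n_0}n^M|b_n|$.

**Lemma 4.** *Let $J\in\mathrm{GL}_s(\mathbb K)$. There exist a germ $\tilde J$ of complex matrices with expansion $J$, a constant $C$, and constants $c_M$ for $M\ge C$, with the following property. For each large $n_0$ there is a linear operator $\mathcal R$, defined on sequences with $\|b\|_C<\infty$, such that $z=\mathcal Rb$ satisfies*

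$$z_{n+1}=\tilde J_nz_n+b_n\qquad\text{and}\qquad\|z\|_{M-C}\le c_M\|b\|_M\quad\text{for all }M\ge C.$$

*Proof.* Apply Theorem 2 to $J$, and choose a germ $\tilde F$ with expansion $F$. Put $\tilde Y=\tilde FD$ and $\tilde J=\sigma(\tilde Y)\tilde Y^{-1}$. Then $\tilde J$ has expansion $\sigma(F)BF^{-1}=J$.

Let $E_j$ be the scale of $e_j$. The matrix $\tilde Y$ is the product of a polynomially bounded matrix, with polynomially bounded inverse, and $\mathrm{diag}(E_1,\dots,E_s)$. So there is $C_1$ such that, for large $n$, column $j$ of $\tilde Y_n$ has norm at most $n^{C_1}E_j(n)$ and row $j$ of $\tilde Y_{n+1}^{-1}$ has norm at most $n^{C_1}/E_j(n)$.

Given $b$, put $t_n=\tilde Y_{n+1}^{-1}b_n$ and $z_n=\tilde Y_nw_n$, where

$$w_{n,j}=\sum_{m=n_0}^{n-1}t_{m,j}\ \text{ if }E_j\to0,\qquad w_{n,j}=-\sum_{m\ge n}t_{m,j}\ \text{ otherwise}.$$

Since $w_{n+1}-w_n=t_n$, the recurrence for $z$ holds.

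We have $|t_{m,j}|\le\|b\|_M\,m^{C_1-M}/E_j(m)$. In the first case $m^{C_1-M}/E_j(m)$ eventually increases to infinity. In the second case $1/E_j$ is eventually non-increasing. Hence, for $M\ge C_1+2$, both cases give

$$E_j(n)\,|w_{n,j}|\le c\,\|b\|_M\,n^{C_1+1-M},$$

where $c$ depends on $M$ but not on $n_0$. The lemma follows with $C=2C_1+2$. $\square$

**Proposition 5.** *Let $L\subseteq\mathbb K$ be a finitely generated field extension of $\mathbb K_0$ with $\sigma(L)=L$. There is a $\mathbb K_0$-algebra homomorphism $\Phi$ from $L$ to the ring of real germs that commutes with $\sigma$ and sends each $f$ to a germ with expansion $f$.*

*Proof.* Write $L=\mathbb K_0(\xi,\eta)$, where $\xi=(\xi_1,\dots,\xi_s)$ is a transcendence basis and $\eta$ is a primitive element. Let $\pi\in\mathbb K_0[X_1,\dots,X_s,Z]$ be irreducible with $\pi(\xi,\eta)=0$. Then $\partial_Z\pi(\xi,\eta)\ne0$. Choose real germs $u^0,v^0$ with expansions $\xi,\eta$.

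*Step 1: homomorphisms that preserve expansions.* The germ $\pi(u^0,v^0)$ is flat, while $|\partial_Z\pi(u^0,v^0)|$ is bounded below by a power of $n$. The derivatives of $\pi$ are polynomially bounded on the unit ball around $(u^0_n,v^0_n)$.

It follows that there are constants $C',C$ such that, for large $n$ and $|u-u_n^0|\le n^{-C}$, the function $\pi(u,\cdot)$ is strictly monotone and changes sign on the interval $|Z-v^0_n|\le n^{-C'}$. Let $\zeta_n(u)$ be its root there. By implicit differentiation, the first and second derivatives of $\zeta_n$ are polynomially bounded.

Let $u$ be any real germ with expansion $\xi$. Then $\zeta_n(u_n)$ is the unique root of $\pi(u,\cdot)$ with expansion $\eta$. A non-zero element of $\mathbb K_0[\xi]$ is a non-zero series, so its value at $u$ is an invertible germ. Hence there is exactly one $\mathbb K_0$-algebra homomorphism $\Phi_u$ on $L$ that preserves expansions and sends $\xi$ to $u$.

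*Step 2: a recurrence for $u$.* Write $\sigma\xi=R(\xi,\eta)$, where $R$ is a vector of rational functions over $\mathbb K_0$ whose denominators do not vanish at $(\xi,\eta)$. Put $\Psi_n(u)=R(u,\zeta_n(u))$, with the coefficients of $R$ evaluated at $n$.

It suffices to find $u$ with expansion $\xi$ such that

$$u_{n+1}=\Psi_n(u_n). \tag{2}$$

Indeed, $\sigma^{-1}\Phi_u\sigma$ is then a $\mathbb K_0$-algebra homomorphism that preserves expansions and sends $\xi$ to $u$. By Step 1 it equals $\Phi_u$.

After increasing $C$, the map $\Psi_n$ is defined on the ball of radius $n^{-C}$ around $u^0_n$, and its derivative $\Psi_n'$ has Lipschitz constant at most $n^C$ there. The germ $\Psi_n(u^0_n)-u^0_{n+1}$ is flat. The germ $\Psi'_n(u^0_n)$ has as its expansion the Jacobian matrix $J$ of $\sigma\xi$ with respect to $\xi$. This matrix is invertible, because $\sigma\xi$ is also a transcendence basis of $L$ and the characteristic is zero. Apply Lemma 4 to $J$, enlarging constants so that the same $C$ serves throughout.

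*Step 3: solving (2).* For $z\in\mathbb C^s$ with $|z|\le n^{-C}$, define the real vector

$$q_n(z)=\Psi_n(u^0_n+\operatorname{Re}z)-u^0_{n+1}-\operatorname{Re}(\tilde J_nz).$$

The germ $q_n(0)$ is flat. The real derivative of $q_n$ at $z$ has norm at most $|\Psi_n'(u^0_n)-\tilde J_n|+n^C|z|$, and the first summand is flat.

Put $M=2C+1$. For large $n$, the map $q_n$ therefore has Lipschitz constant at most $2n^{-C-1}$ on the ball $|z|\le n^{-M}$. Consequently, on the unit ball of $\|\cdot\|_M$, the map $z\mapsto\mathcal R\,q(z)$ has Lipschitz constant at most $2c_{M+C}/n_0$. For large $n_0$ this constant is at most $1/2$, and also $\|\mathcal R\,q(0)\|_M\le1/2$. So the map has a fixed point $z$.

If $z=O(n^{-M'})$ with $M'\ge M$, then $q(z)=O(n^{-M'-C-1})$, and Lemma 4 gives $z=O(n^{-M'-1})$. Thus $z$ is flat. Taking real parts in $z_{n+1}=\tilde J_nz_n+q_n(z_n)$ shows that $u=u^0+\operatorname{Re}z$ satisfies (2). $\square$

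From here to the end of Section 5, fix a system

$$x_{n+1}=A(n)x_n,\qquad A\in\mathrm{GL}_d(\mathbb Q(n)), \tag{3}$$

together with the data $F,D,B$ of Theorem 2. Let $L$ be generated over $\mathbb K_0$ by the real and imaginary parts of the entries of $F$. The identity $\sigma(F)B=AF$ shows that $\sigma(L)=L$.

Take $\Phi$ from Proposition 5, extend it $\mathbb C$-linearly to $L[i]$, and put

$$Y=\Phi(F)D.$$

Then $\sigma(Y)=AY$ and $Y$ is invertible. So the complex solutions of (3) are exactly the germs $Yc$ with $c\in\mathbb C^d$.

Let $\mathcal E$ be the ring of finite sums $u=\sum_j\Phi(f_j)\,\omega_j\mathfrak m_j$, where $f_j\in L[i]$, the $\omega_j$ are phases, and the $\mathfrak m_j$ are monomials. Replacing each $\Phi(f_j)$ by $f_j$ and multiplying out gives a formal linear combination $\hat u$ of products $\omega\mathfrak m$.

**Proposition 6.** *If $\hat u=0$ then $u=0$. Otherwise $u=\mathfrak m\,(T+o(1))$, where $\mathfrak m$ is the largest monomial in $\hat u$ and $T$ is the combination of phases that multiplies it. The map $u\mapsto\hat u$ is well defined, linear, and injective.*

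*Proof.* Merge summands that have the same phase and whose monomials differ by a rational power of $n$. This is possible because such powers lie in $\mathbb K_0$. Discard summands with $f_j=0$. If none remain, then $u$ and $\hat u$ both vanish.

Otherwise no cancellation can occur between the expansions of different summands. Each summand equals $c\,\omega\,\mathfrak m'(1+o(1))$ for some $c\ne0$, and the pairs $(\omega,\mathfrak m')$ are distinct. This gives the asymptotic formula. By Lemma 1, $u\ne0$, and the last assertion follows. $\square$

Let $\mathcal H_0\subseteq\mathcal E$ consist of the sums in which all $\omega_j=1$ and all $f_j\in L$. This is a ring containing $\mathbb R$ and $n$. By Proposition 6, each of its elements has an eventually constant sign. Column $j$ of $Y$ is the phase of $e_j$ times a vector with entries in $\mathcal H_0+i\mathcal H_0$, and its expansion involves only the scale of $e_j$.

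## 4 Analysis of Oscillating Solutions

An oscillating solution may come arbitrarily close to the boundary of the guard. Deciding whether it crosses the boundary is where the Diophantine difficulties of the Positivity Problem arise. We now show that such solutions can be disregarded.

### 4.1 Oscillation and Sign

Let $\mathcal H$ be the set of germs $\varphi(h_n)$, where $h$ is a tuple from $\mathcal H_0$ and $\varphi$ is a real-valued semi-algebraic function. By quantifier elimination, every semi-algebraic condition on a tuple from $\mathcal H$ is eventually true or eventually false. In particular, a bounded germ in $\mathcal H$ converges, since it is comparable with every rational constant.

**Lemma 7.** *Let $u=\sum_\omega\omega h_\omega$ be a finite sum over distinct phases $\omega\ne1$, with $h_\omega\in\mathcal H+i\mathcal H$. If $u$ is real and non-negative, then $u=0$.*

*Proof.* The germ $h=\max_\omega|h_\omega|$ lies in $\mathcal H$, so either $h=0$ or $h>0$. In the second case each $h_\omega/h$ converges to some $c_\omega$, and at least one of these limits has modulus $1$. Then $u/h=\sum c_\omega\omega+o(1)$ is non-negative although the phase $1$ does not occur. This contradicts Lemma 1. $\square$

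### 4.2 Finding Non-Oscillating Runs from Oscillating Ones

A *convex family over $\mathcal H$* is a sequence of convex sets $C_n=\{y:(h_n,y)\in S\}$, where $S$ is semi-algebraic and $h$ is a tuple from $\mathcal H$. The fibres $G_n$ of a guard are an example.

**Proposition 8.** *Let $x=\bar x+\sum_{\omega\ne1}\omega x^\omega$ be a real germ, where the sum is finite, $\bar x\in\mathcal H^d$, and $x^\omega\in(\mathcal H+i\mathcal H)^d$. Let $(C_n)$ be a convex family over $\mathcal H$. If $x_n\in C_n$ for all large $n$, then $\bar x_n\in C_n$ for all large $n$.*

*Proof.* Suppose not. Since the condition is semi-algebraic, $\bar x_n\notin C_n$ for all large $n$. The dimension of the affine hull of $C_n\cup\{\bar x_n\}$ is eventually constant. Among all convex families over $\mathcal H$ that eventually contain $x_n$ and exclude $\bar x_n$, choose one for which this dimension is least.

By proper separation and semi-algebraic choice, there are linear forms $\ell_n$, with coefficients in $\mathcal H$, such that $\ell_n(y-\bar x_n)$ is non-negative on $C_n$ and not identically zero there. In particular,

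$$0\le\ell(x-\bar x)=\sum_{\omega\ne1}\omega\,\ell(x^\omega).$$

Lemma 7 gives $\ell(x-\bar x)=0$. Thus the sets

$$C_n'=\{y\in C_n:\ell_n(y-\bar x_n)=0\}$$

form a convex family over $\mathcal H$ that eventually contains $x_n$ and excludes $\bar x_n$. The affine hull of $C_n'\cup\{\bar x_n\}$ has smaller dimension, a contradiction. $\square$

Let $I$ be the set of indices $j$ for which $e_j$ has phase $1$. For $c\in\mathbb C^I$, extended by zeros to $\mathbb C^d$, put

$$\bar x(c)=\operatorname{Re}(Yc).$$

Since $A$ is real, this is a solution of (3). Its entries lie in $\mathcal H_0$.

**Theorem 9.** *Some real solution of (3) eventually satisfies the guard if and only if $\bar x(c)$ does so for some $c\in\mathbb C^I$.*

*Proof.* One direction is immediate. For the other, let $x=Yc'$ be a real solution that eventually satisfies the guard. Write $c'=c+c''$, with $c$ supported on $I$ and $c''$ on its complement. Then

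$$x=\operatorname{Re}(Yc')=\bar x(c)+\tfrac12\big(Yc''+\overline{Yc''}\big).$$

Only phases other than $1$ occur in the last term, so Proposition 8 applies with $\bar x=\bar x(c)$. $\square$

For example, take $x_{n+2}-2x_{n+1}+(1+a/n^2)x_n=0$ with $a\in\mathbb Q$ and guard $x_n>0$. The exponentials of its formal solutions are $n^\alpha$ with $\alpha=\frac12\pm\sqrt{\frac14-a}$, so the instance is feasible exactly when $a\le\frac14$. For $a>\frac14$ the phases are $n^{\pm i\theta}$. Every solution then violates the guard, although the gaps between violations can grow geometrically.

## 5 The Decision Procedure

The homomorphism $\Phi$ is never computed. We show that finitely many terms of $F$ determine which of the solutions $\bar x(c)$ satisfy the guard.

**Proposition 10.** *Given $P\in\mathbb Q[n,x_1,\dots,x_d]$, one can compute a finite list of polynomials in $\operatorname{Re}c$ and $\operatorname{Im}c$, with real algebraic coefficients, that has the following property. For every $c\in\mathbb C^I$, the eventual sign of $P(n,\bar x(c)_n)$ is the sign of the first polynomial in the list that does not vanish at $c$. If all of them vanish, the sign is zero.*

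*Proof.* For $c'\in\mathbb C^d$, expand $P(n,Yc')=\sum_\alpha (c')^\alpha u_\alpha$ as a polynomial in $c'$. Each $u_\alpha$ lies in $\mathcal E$, and $\hat u_\alpha$ involves only one scale. Let $\mathcal S$ be the complex span of the $u_\alpha$. Equivalently, $\mathcal S$ is spanned by the germs $P(n,x_n)$ for all complex solutions $x$ of (3).

We first compute $\dim\mathcal S$. Define

$$P_0=P,\qquad P_{j+1}(n,x)=P_j(n+1,A(n)x).$$

These are polynomials in $x$ of bounded degree over $\mathbb Q(n)$. Compute the least $m$ such that $P_m$ lies in the $\mathbb Q(n)$-span of $P_0,\dots,P_{m-1}$.

Along any solution, $P_j(n,x_n)=P(n+j,x_{n+j})$. So all elements of $\mathcal S$ satisfy one recurrence of order $m$, and $\dim\mathcal S\le m$. Conversely, for large $n$ the polynomials $P_0(n,\cdot),\dots,P_{m-1}(n,\cdot)$ are linearly independent and the value $x_n$ of a solution is arbitrary. Hence the vectors $(u_\alpha(n),\dots,u_\alpha(n+m-1))$ span $\mathbb C^m$ for every large $n$. Thus $\dim\mathcal S=m$.

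For $u\in\mathcal E$, let $\hat u^{[M]}$ be the finite part of $\hat u$ consisting of the terms $\omega En^\beta(\log n)^k$ with $\beta\ge-M$. By Theorem 2, the truncations $\hat u_\alpha^{[M]}$ are computable. By Proposition 6, the map $u\mapsto\hat u^{[M]}$ is injective on $\mathcal S$ once $M$ is large. We find such an $M$ by increasing it until the $\hat u_\alpha^{[M]}$ span a space of dimension $m$.

Let $u\in\mathcal S$ be non-zero. The part of $\hat u$ with the largest scale is itself the expansion of a non-zero element of $\mathcal S$, because each $\hat u_\alpha$ has a single scale. Its truncation is therefore non-zero. So $\hat u$ and $\hat u^{[M]}$ have the same largest monomial, with the same coefficient.

Apply this to $u=P(n,\bar x(c)_n)$, which lies in $\mathcal S\cap\mathcal H_0$. The truncation $\hat u^{[M]}$ is a combination of finitely many monomials, whose coefficients are computable real polynomials in $\operatorname{Re}c$ and $\operatorname{Im}c$. List these coefficients in decreasing order of the monomials. Proposition 6 shows that the list has the required property. $\square$

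The feasibility problem can now be decided as follows.

1. Reduce to a system of the form (3), using Proposition 3.
2. Compute the exponentials $e_j$ and the index set $I$, using Theorem 2.
3. Apply Proposition 10 to each polynomial in a quantifier-free description of the guard. This yields a description of the semi-algebraic set
$$W=\{c\in\mathbb C^I:\bar x(c)_n\in G_n\text{ for all large }n\}.$$
4. Answer "feasible" if $W$ is non-empty, and "infeasible" otherwise.

All numbers involved are algebraic, so comparisons of monomials and rank computations are effective. Step 4 is an instance of Tarski's procedure. Correctness is Theorem 9. This proves our main result.

**Theorem 11.** *The feasibility problem is decidable. In particular, it is decidable whether a holonomic loop (1) with a convex semi-algebraic guard terminates over the reals.*

## 6 Probabilistic One-Counter Machines

A *one-counter chain* is a Markov chain on $\mathbb N\times Q$, with $Q$ finite. A step from level $n$ goes to level $n+\delta$, for $\delta\in\{-1,0,1\}$, according to a matrix $P_\delta(n)$. Above a given level each $P_\delta$ is specified by a matrix over $\mathbb Q(n)$. On the finitely many remaining levels the probabilities are arbitrary rationals.

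This covers zero tests and polynomial weights normalised by their sum. It also covers larger bounded jumps, after grouping consecutive levels. We allow probabilities to sum to less than $1$, in which case the run is *killed* with the missing probability.

The transition probabilities have constant signs above a computable level, so the transition graph is that of a one-counter automaton. If a set of states is ultimately periodic in $n$, then so are, effectively, the set of states that can reach it and the set of states reachable from it [5].

We may *delete* an ultimately periodic set, meaning that the run is killed on entering it. Grouping levels into blocks whose length is the period gives a one-counter chain again, apart from states missing on finitely many levels, which are harmless.

For a germ $\mu$ of row vectors in $\mathbb R^Q$, define its *current* by

$$J_n(\mu)=\mu_nP_{1}(n)\mathbf 1-\mu_{n+1}P_{-1}(n+1)\mathbf 1 .$$

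The next two propositions are versions of the classical flow criterion for transience and of Foster's criterion. We formulate them so that they involve only germs.

**Proposition 12.** *Suppose that every state is transient and reachable from $s$. The run from $s$ survives forever with positive probability if and only if there is a germ $\mu\ge0$ with $J_n(\mu)\ge1$ and*

$$\mu_n=\mu_{n-1}P_1(n-1)+\mu_nP_0(n)+\mu_{n+1}P_{-1}(n+1). \tag{4}$$

*Proof.* Suppose that the survival probability is $\varepsilon>0$. Let $\mu$ record the expected number of visits to each state, starting from $s$. It is finite by transience, and it satisfies (4) above the level of $s$.

For large $n$, the current $J_n(\mu)$ is the expected number of steps from level $n$ to level $n+1$, minus the expected number of steps back. This equals the probability that the run either is killed above level $n$ or stays above it from some time on. A surviving run almost surely tends to infinity, so $J_n(\mu)\ge\varepsilon$. Thus $\mu/\varepsilon$ is as required.

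Conversely, suppose that $\mu$ satisfies the conditions from level $\ell$ on. Let $P'$ be the transition matrix restricted to the levels above $\ell$, and let $\iota=\mu_\ell P_1(\ell)$, regarded as a measure on level $\ell+1$. On the levels above $\ell$ we have $\mu=\iota+\mu P'$.

The expected-visit measure $\nu=\sum_k\iota (P')^k$ is the least non-negative solution of this equation. So $\eta=\mu-\nu$ is non-negative and satisfies $\eta=\eta P'$. Summing the last identity over the levels $\ell+1,\dots,n$, and using that row sums are at most $1$, gives $J_n(\eta)\le0$. Hence $J_n(\nu)\ge1$ for all $n>\ell$.

As before, $J_n(\nu)$ is the total mass of the runs of $P'$, started from $\iota$, that are killed above level $n$ or eventually stay above it. Letting $n\to\infty$ shows that the surviving runs have mass at least $1$. So survival has positive probability from some state, and therefore from $s$. $\square$

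**Proposition 13.** *Suppose that every state is reachable from $s$ and that the run from $s$ is almost surely killed. Its expected lifetime is finite if and only if there is a germ $h\ge0$ of column vectors with*

$$h_n=\mathbf 1+P_1(n)h_{n+1}+P_0(n)h_n+P_{-1}(n)h_{n-1}. \tag{5}$$

*Proof.* If the expected lifetime from $s$ is finite, then it is finite from every state, and these expectations satisfy (5).

Conversely, suppose that $h$ satisfies the conditions from a level $\ell$ on, with $\ell$ above the level of $s$. Define $P'$ as in the previous proof. Above level $\ell$ we have $h\ge\mathbf 1+P'h$, and so $h\ge\sum_k(P')^k\mathbf 1$. Thus excursions above level $\ell$ have finite expected length. The finitely many states on levels at most $\ell$ are transient, so the expected number of visits to them is finite. Hence the expected lifetime is finite. $\square$

Both criteria are instances of the feasibility problem. Take two consecutive levels as the state vector, and in (5) add a constant coordinate.

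It remains to check that these systems are finite. By transience, the restriction of the chain to the levels strictly between $\ell$ and $\ell'$ has spectral radius less than $1$. So a solution of (4), or of the homogeneous part of (5), is determined on $[\ell,\ell']$ by its values at the two end levels. Finitely many linearly independent solution germs remain independent on some such interval. There are therefore at most $2|Q|$ of them.

For a set $X$ of states, let $X'$ be the set of states from which $X$ is unreachable. The chain is *decisive* for $X$ from $s$ if the run from $s$ almost surely reaches $X\cup X'$ [1].

**Theorem 14.** *Given a one-counter chain without killing, a state $s$, and a finite or ultimately periodic set $X$ of states, the following are decidable:*

1. *whether the chain is decisive for $X$ from $s$;*
2. *whether the run from $s$ reaches $X$ almost surely;*
3. *whether the expected time to reach $X$ is finite.*

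*In particular, transience, null recurrence, and positive recurrence of a given state are decidable.*

*Proof.* The case $s\in X\cup X'$ is trivial. Otherwise delete $X\cup X'$, and then delete the states that are no longer reachable from $s$. From every remaining state the run can be killed, by entering $X$. So all remaining states are transient.

Property 1 holds exactly when the survival probability from $s$ is zero. This is decidable by Proposition 12 and Theorem 11.

Property 2 holds exactly when Property 1 holds and no path from $s$ reaches $X'$ while avoiding $X$. The latter is a reachability question for a one-counter automaton.

Property 3 requires Property 2. When Property 2 holds, Proposition 13 and Theorem 11 decide it.

To classify a state $s$, apply Properties 2 and 3 with $X=\{s\}$ to each successor of $s$. $\square$
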